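# Fibrant replacement of profinite G-spaces: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quick constructed an explicit fibrant replacement for profinite $G$-spaces from the classifying space of the completed loop groupoid. We prove that its unit is a weak equivalence using one short exact sequence of cochains, without Kan's loop group theorem or any spectral sequence. We treat fibrancy by ordinary obstruction theory with finite coefficients. We also show that Quick's space can fail to be fibrant when it has infinitely many vertices. Replacing one limit by a homotopy limit repairs this for all profinite $G$-spaces.

## 1. Introduction

A *profinite space* is a simplicial profinite set. We use Quick's simplicial model structure [Q1; Q2, Theorem 2.3]. Its cofibrations are the degreewise injections. Its weak equivalences are the maps inducing isomorphisms on the profinite $\pi_0$, on the profinite $\pi_1$ at every vertex, and on continuous cohomology with finite local coefficients.

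Let $G$ be a profinite group. A *profinite $G$-space* is a profinite space with a degreewise continuous $G$-action. Weak equivalences and fibrations of these are by definition the underlying ones. A *finite $G$-space* is a degreewise finite Kan complex with a continuous $G$-action and only finitely many nontrivial homotopy groups. These groups are necessarily finite.

For a degreewise finite simplicial set $Y$, let $TY=\overline W\hat\Gamma Y$ be the classifying space of its profinitely completed loop groupoid. A profinite space $X$ is the limit of its degreewise finite quotients $X/R$, indexed as in §2.3. Put

$$TX=\lim_R T(X/R),\qquad T^hX=\operatorname*{holim}_R T(X/R).$$

The first space is Quick's $\overline W\hat\Gamma X$. The main result of [Q3] (Theorems 3.11 and 4.12, Corollary 4.13) is an explicit functorial fibrant replacement of profinite $G$-spaces by limits of finite G-spaces. The functor proposed there is $T$. We prove the following.

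**Theorem.** *Let $G$ be any profinite group and $X$ any profinite $G$-space.*

**(a)** *$G$ acts continuously on $TX$ and $T^hX$. The natural maps $X\xrightarrow{\eta}TX\to T^hX$ are equivariant, degreewise injective weak equivalences.*

**(b)** *$TX$ and $T^hX$ are cofiltered limits of finite $G$-spaces.*

**(c)** *$T^hX$ is fibrant. Thus $T^h$ is a fibrant replacement functor for all profinite $G$-spaces.*

**(d)** *$TX$ is fibrant if $X_0$ is finite. More generally, if $\pi_0X$ is finite, then $TX$ is fibrant if and only if the vertex set of each component is an injective profinite set.*

**(e)** *$TX$ is not fibrant in general. There is a degreewise countable counterexample, and there is a connected one.*

A profinite set is *injective* if continuous maps into it extend from closed subsets of profinite sets. Nonempty finite sets are injective, and so are products and retracts of injectives. Hence every nonempty metrizable profinite set is injective, being a retract of the Cantor set.

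By (e), one clause of Quick's theorem, the fibrancy of $TX$ for all $X$, is false as stated. We prove all its other clauses for his functor in full generality. Part (c) restores the fibrant replacement with no restriction on $X$ or $G$.

### Previous work and what is new

Quick's construction builds on Quillen [Qu], Rector [R] and Morel [M]. His is the only proof for $\overline W\hat\Gamma$ in this model structure that I know. One of its inputs, Kan's loop group theorem [K], has shorter treatments by Waldhausen [Wa] and Stevenson [St]. Barnea–Harpaz–Horel [BHH] and Blom–Moerdijk [BM] describe the model structure in terms of degreewise finite coskeletal Kan complexes. Their results overlap with Lemma 2 below, but we do not use them.

The simplifications are as follows.

| Step | Proof in [Q3] | Proof here |
|---|---|---|
| Weak equivalence | Reduction to one vertex, Kan's theorem, Quillen's spectral sequence, goodness of free groups | One short exact sequence, checked by hand |
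| Fibrancy | Postnikov towers, minimality, continuous $k$-invariants, a spectral sequence for profinite coefficients | Obstruction classes with finite coefficients, and Zorn's lemma |
| Group action | Compact-open topologies on automorphism groups of free profinite groups | Naturality and compactness |

Avoiding minimality also closes a gap, since $\overline WH$ need not be minimal. For $H=\operatorname{cosk}_0(\mathbb Z/2)$ it is contractible but is not a point. To my knowledge, the criterion in (d), the counterexamples and the repair are new. No lemma of [Q3] is used.

Several ideas are borrowed. The square in §3 is a profinite, fibrewise version of the trees of Kan and Waldhausen, written with décalage as in [St]. Killing obstructions by refinement goes back to Artin and Mazur [AM]. The Zorn argument follows Serre [Se, I.1.2] and [Q1, Lemma 2.7]. Homotopy limits of profinite approximations already appear in [R].

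## 2. Preliminaries

### 2.1. Coverings and limits

Let $\operatorname{Cov}(X)$ be the category of finite coverings of $X$, locally trivial in each degree. A finite local system is an abelian group object of $\operatorname{Cov}(X)$.

A continuous map from a cofiltered limit of profinite sets to a finite set factors through some stage, and two factorizations agree at a later stage. Finite coverings are described by such maps in degrees $\le2$. So for a cofiltered limit $X=\lim X^i$ we have

$$\operatorname{Cov}(X)\simeq\operatorname{colim}\operatorname{Cov}(X^i),\qquad H^*(X;M)=\operatorname{colim}H^*(X^i;M).\tag{1}$$

A map induces isomorphisms on $\pi_0$ and all $\pi_1$ exactly when it induces an equivalence on $\operatorname{Cov}$. Indeed, the subobjects of the terminal covering determine $\pi_0$, and $\pi_1$ is the automorphism group of a fibre functor. Conversely, such isomorphisms give an equivalence over each component. By (1), coverings, their maps, and equalities between maps spread from a component to a clopen neighbourhood of it. Compactness of $\pi_0$ then gives the global equivalence.

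It follows from (1) that cofiltered limits of weak equivalences are weak equivalences. Simplicial homotopy equivalences are also weak equivalences, as in any simplicial model category.

### 2.2. The loop groupoid

Write $x_0,x_1$ for the first two vertices of a simplex $x$. Simplicial groupoids have a constant set of objects, and arrows compose from right to left.

The loop groupoid $\Gamma Y$ has object set $Y_0$. In degree $n$ it is free on arrows $\tau x\colon x_1\to x_0$ for $x\in Y_{n+1}\setminus s_0Y_n$. Its structure is given by

$$\begin{gathered}\tau(s_0y)=1,\qquad d_0\tau x=\tau(d_1x)\,\tau(d_0x)^{-1},\\ d_i\tau x=\tau(d_{i+1}x)\ \ (i>0),\qquad s_i\tau x=\tau(s_{i+1}x).\end{gathered}\tag{2}$$

For a simplicial groupoid $H$, the vertices of $W=\overline WH$ are the objects of $H$. An $(n+1)$-simplex is a pair $(h,w)$, where $w\in W_n$ and $h$ is an arrow of $H_n$ with source $w_0$. Its initial vertex is the target of $h$, and $d_0(h,w)=w$. The other operators are determined by requiring $\tau(h,w)=h$ to satisfy (2). The unit $\eta\colon Y\to\overline W\Gamma Y$ is the identity on vertices, and $\eta x=(\tau x,\eta d_0x)$.

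We use the following elementary facts [GJ, Chapter V]. The functor $\overline W$ preserves limits and takes surjections of simplicial groups to Kan fibrations. The space $\overline WH$ is a Kan complex with fundamental groupoid $\pi_0H=\operatorname{coeq}(H_1\rightrightarrows H_0)$.

Now let $Y$ be degreewise finite. Define $\Gamma^kY$ by identifying two parallel arrows of $\Gamma_nY$ if every functor from $\Gamma_nY$ to the symmetric group $\Sigma_k$ agrees on them. There are finitely many such functors. So $\Gamma^kY$ is a degreewise finite simplicial groupoid, natural in $Y$. Every action of $\Gamma_nY$ on finite sets factors through some $\Gamma_n^kY$. The degreewise profinite completion is therefore

$$\hat\Gamma Y=\lim_k\Gamma^kY.$$

### 2.3. Finite quotients

A profinite space $X$ is the limit of the quotients $X/R$ by its open simplicial equivalence relations [M, Lemme 1]. Call $R$ *$n$-bounded* if two $m$-simplices $x,y$ are related whenever $\theta^*x\,R\,\theta^*y$ for all $\theta\colon[n]\to[m]$. An $n$-bounded relation is $(n+1)$-bounded, and the property is preserved by finite intersections and by preimages.

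Let $\mathcal R(X)$ be the cofiltered poset, under inclusion, of the relations that are $n$-bounded for some $n$. We use it to index both $TX$ and $T^hX$.

Quick uses all open simplicial relations, which gives the same limits $X$ and $TX$. Indeed, each $R$ agrees in degrees $\le n$ with the $n$-bounded relation defined by $R_n$, and $T(X/R)_n$ depends only on those degrees.

## 3. The unit is a weak equivalence

**Proposition 1.** *If $Y$ is degreewise finite, then $\eta\colon Y\to TY$ is an injective weak equivalence.*

*Proof.* Put $H=\hat\Gamma Y$ and $W=\overline WH$. A superscript $k$ will mean that $H$ is replaced by $\Gamma^kY$.

**Injectivity.** By induction on the degree, $\eta x$ determines $d_0x$ and $\tau x$. Functors to $\Sigma_2$ separate the free generators from each other and from the identities. So either $\tau x$ is a generator, which determines $x$, or it is an identity and $x=s_0d_0x$.

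**Coverings.** By (2), the fundamental groupoid of $Y$ is $\pi_0\Gamma Y$. That of $W^k$ is the quotient $\pi_0\Gamma^kY$. Every action of $\pi_0\Gamma Y$ on finite sets factors through one of these quotients. By (1), $\operatorname{Cov}(W)\simeq\operatorname{Cov}(Y)$.

It remains to treat cohomology. Fix a finite local system $M$ on $W$. All coefficients below are pulled back from $M$.

**A diagram.** The décalage $DZ$ of a simplicial object $Z$ has $(DZ)_n=Z_{n+1}$, with operators $d_{i+1}$ and $s_{i+1}$. The map $d_0\colon DZ\to Z$ is simplicial and surjective. The extra degeneracy $s_0$ contracts each fibre of the initial vertex map $DZ\to Z_0$. If $Z$ is Kan, this map is a trivial Kan fibration, since lifting against $\partial\Delta^n\subset\Delta^n$ means filling a horn $\Lambda_0^{n+1}$.

Let $P=DY\times_{Y_0}DW$. Thus

$$P_n=\{(x,h,w): x\in Y_{n+1},\ w\in W_n,\ h\colon w_0\to x_0\text{ in }H_n\}.$$

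Its operators are those of $DY\times H\times W$, except that $d_0(x,h,w)=(d_1x,\ d_0h\cdot\tau w,\ d_0w)$. Also put

$$E_n=\{(y,h,w): y\in Y_n,\ w\in W_n,\ h\colon w_0\to y_0\text{ in }H_n\},$$

with componentwise operators except for

$$d_0(y,h,w)=(d_0y,\ (\tau y)^{-1}\cdot d_0h\cdot\tau w,\ d_0w).$$

Define $\beta\colon P\to E$ by $\beta(x,h,w)=(d_0x,(\tau x)^{-1}h,w)$. By (2), it commutes with all operators. For $d_0$, this uses $d_0\tau x\cdot\tau(d_0x)=\tau(d_1x)$. Since $\beta(s_0y,h,w)=(y,h,w)$, the map is onto, so $E$ satisfies the simplicial identities. We obtain a commutative diagram whose horizontal maps are projections:

$$\begin{array}{ccccc}
DY&\longleftarrow&P&\xrightarrow{\ \alpha\ }&DW\\
\big\downarrow{\scriptstyle d_0}&&\big\downarrow{\scriptstyle\beta}&&\big\downarrow{\scriptstyle d_0}\\
Y&\longleftarrow&E&\xrightarrow{\ q\ }&W.
\end{array}$$

The map $j(y)=(y,1,\eta y)$ is a simplicial section of $E\to Y$, and $\eta=qj$. We show that $j$ and $q$ are cohomology isomorphisms.

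**The left square.** This square is a pullback, because multiplication by $\tau x$ is invertible. The same holds at each level $k$. The map $P^k\to DY$ is a base change of $DW^k\to Y_0$, so it is a trivial Kan fibration. Every simplex of $Y$ lifts to $DY$, so $E^k\to Y$ is a trivial Kan fibration too. Its section is therefore a weak homotopy equivalence. By (1), $j^*$ is an isomorphism.

**The right square.** The contraction of $DY$ makes $\alpha$ a simplicial homotopy equivalence over $DW$. So $\alpha^*$ is an isomorphism on cohomology. We claim that the sequence of continuous cochains

$$0\to C^n(W)\to C^n(DW)\oplus C^n(E)\xrightarrow{(u,v)\mapsto\beta^*v-\alpha^*u}C^n(P)\to0\tag{3}$$

is exact. Given this, the long exact sequence shows that $q^*$ is an isomorphism, which finishes the proof.

The cochains in (3) are locally constant functions with values in the finite groups $M(w_0)$. The first map is injective because $DW\to W$ is onto. Given $f\in C^n(P)$, we must solve

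$$v(d_0x,(\tau x)^{-1}h,w)-u(h,w)=f(x,h,w).$$

The equations with $x=s_0y$ say that $v(y,h,w)=u(h,w)+f(s_0y,h,w)$. Eliminating $v$ leaves one equation for each free generator $\tau x$:

$$u((\tau x)^{-1}h,w)-u(h,w)=g(x,h,w),\tag{4}$$

where $g(x,h,w)=f(x,h,w)-f(s_0d_0x,(\tau x)^{-1}h,w)$.

If $f=0$, then (4) and the density of $\Gamma_nY$ in $H_n$ give $v(y,h,w)=u(h,w)=u(1,w)$. This is exactness in the middle.

For general $f$, choose $k$ such that $g$ factors through $P_n^k$, and denote images at level $k$ by bars. Fix $\bar w\in W^k_n$. To each object $a$ assign the finite set

$$\{\text{arrows }c\colon w_0\to a\text{ of }\Gamma^k_nY\}\times M(w_0).$$

Let the inverse of each free generator act by the bijection

$$(\tau x)^{-1}\cdot(c,m)=\big((\tau x)^{-1}c,\ m+g(x,c,\bar w)\big).$$

By freeness this defines an action of $\Gamma_nY$ on finite sets, and hence a continuous action of $H_n$. Define $u$ by

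$$h\cdot(1,0)=(\bar h,\,u(h,w)).$$

There are finitely many $\bar w$, so $u$ is continuous. Applying $(\tau x)^{-1}$ to both sides gives (4). Thus (3) is exact. ∎

## 4. Fibrancy

We use classical obstruction theory in the following form [Wh, Chapter VI], transferred to simplicial sets by geometric realization.

> Let $K\to L$ be a Kan fibration whose fibres $F$ are connected and simple, meaning that $\pi_1F$ acts trivially on every $\pi_nF$. Let $(B,A)$ be a pair of simplicial sets over $L$, and let $g$ be a lift to $K$ on $A\cup\operatorname{sk}_nB$. If $n\le0$, then $g$ extends to a lift on $A\cup\operatorname{sk}_{n+1}B$. If $n\ge1$, there is a class in $H^{n+1}(B,A;\pi_nF)$, with local coefficients and natural in the pair. If it vanishes, the restriction of $g$ to $A\cup\operatorname{sk}_{n-1}B$ extends to a lift on $A\cup\operatorname{sk}_{n+1}B$.

**Lemma 2.** *The following maps $K\to L$ are fibrations of profinite spaces:*

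1. *$\overline W\pi\to\overline W\pi'$, for a surjection $\pi\to\pi'$ of finite groups;*
2. *a Kan fibration between connected, degreewise finite Kan complexes that is bijective on $\pi_1$.*

*Proof.* Let $A\subset B$ be a trivial cofibration, with compatible maps $a\colon A\to K$ and $b\colon B\to L$.

*Case 1.* A map $Z\to\overline W\pi$ amounts to a principal $\pi$-covering of $Z$ with a continuous section over $Z_0$. So $b$ gives a $\pi'$-covering $Q'$ of $B$ with a section $s'$. The map $a$ gives a $\pi$-covering of $A$, an equivariant map from it to $Q'|_A$, and a section $s$ lifting $s'|_{A_0}$.

Since $\operatorname{Cov}(B)\simeq\operatorname{Cov}(A)$, this covering and map extend to $Q\to Q'$ over $B$. The preimage of $s'(B_0)$ in $Q_0$ is a covering of the profinite set $B_0$ of constant nonzero degree, so it is trivial. Nonempty finite sets are injective, so $s$ extends to a section of it. This is the required lift.

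*Case 2.* The fibre $F$ is a connected, degreewise finite Kan complex, so its homotopy groups are finite. It is simple, because the action of $\pi_1F$ on $\pi_nF$ factors through the trivial homomorphism $\pi_1F\to\pi_1K$.

Write $B=\lim B^i$ as the limit of its degreewise finite quotients, and let $A^i\subset B^i$ be the image of $A$. By (1) and the long exact sequences of the pairs,

$$\operatorname{colim}_iH^*(B^i,A^i;M)=0\tag{5}$$

for every finite local system $M$ on $B$.

Call a continuous simplicial solution of the lifting problem in degrees $\le n$ an *$n$-lift*. Start with the empty $(-1)$-lift. Given an $n$-lift, choose $i$ such that it descends to stage $i$, together with $a$ and $b$ in degrees $\le n+2$. This gives a partial solution of an ordinary lifting problem for the pair $(\operatorname{sk}_{n+2}B^i,\operatorname{sk}_{n+2}A^i)$.

For $n\le0$ there is no obstruction. For $n\ge1$ the obstruction lies in $H^{n+1}(B^i,A^i;\pi_nF)$, and by (5) it vanishes after refining $i$. We obtain an $(n+1)$-lift that agrees with the $n$-lift in degrees $<n$. Each degree is eventually unchanged, so these lifts define a continuous lift on $B$. ∎

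**Proposition 3.** *If $H$ is a simplicial profinite group, then $\overline WH$ is fibrant.*

*Proof.* Let $A\subset B$ be a trivial cofibration and let $a\colon A\to\overline WH$. Consider pairs $(N,b)$, where $N$ is a closed normal simplicial subgroup and $b\colon B\to\overline W(H/N)$ extends $a$ modulo $N$. Order the pairs by refinement. There is one with $N=H$, and chains have upper bounds because $H/\bigcap N_\lambda=\lim H/N_\lambda$. Take a maximal pair and suppose $N\ne1$.

We choose a degreewise open normal simplicial subgroup $U$ with $N\not\subset U$.

- If $N$ has nontrivial image in $\pi_0H$, let $H/U$ be a finite quotient of $\pi_0H$ in which this image is still nontrivial.
- Otherwise, pick $n$ and an open normal subgroup $O\subset H_n$ not containing $N_n$. Put $U_m=\bigcap_{\theta\colon[n]\to[m]}(\theta^*)^{-1}O$.

The map $\overline W(H/U)\to\overline W(H/NU)$ falls under case 1 or case 2 of Lemma 2, respectively. Since

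$$H/(N\cap U)=H/N\times_{H/NU}H/U,$$

the map $b$ lifts to $\overline W(H/(N\cap U))$, compatibly with $a$. This contradicts maximality. So $N=1$. ∎

**Proof of (d).** The functor $T$ preserves finite disjoint unions. A finite disjoint union of fibrant objects is fibrant, since a trivial cofibration is an isomorphism on $\pi_0$ and a lifting problem splits accordingly. Conversely, each nonempty summand is a retract of the union. So we may assume that $X$ is connected.

Put $H=\lim_{R,k}\Gamma^k(X/R)$, so that $TX=\overline WH$, and fix a vertex $o$. Each groupoid $\Gamma^k_0(X/R)$ is connected. By compactness there is an arrow $\gamma_a\colon o\to a$ of $H_0$ for every $a\in X_0$.

These arrows can be chosen continuously in $a$. This is trivial if $X_0$ is finite. In general, $X_0$ is the orbit space of the free action of $H_0(o,o)$ on the arrows with source $o$. The orbit map of a free action of a profinite group on a profinite set has a continuous section [RZ, Lemma 5.6.5].

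Sending $h\colon a\to b$ to $(a,b,\gamma_b^{-1}h\gamma_a)$ now gives

$$TX\cong\operatorname{cosk}_0(X_0)\times\overline W\big(H(o,o)\big).$$

The second factor is fibrant by Proposition 3. A map $B\to\operatorname{cosk}_0(X_0)$ is just a continuous map $B_0\to X_0$. So $TX$ is fibrant if $X_0$ is injective.

Conversely, suppose $TX$ is fibrant. Then so is its retract $\operatorname{cosk}_0(X_0)$. Embed $X_0$ in a cube $C=\{0,1\}^\kappa$. The inclusion $\operatorname{cosk}_0(X_0)\subset\operatorname{cosk}_0(C)$ is a trivial cofibration, since both spaces are simplicially contractible. It therefore has a retraction. So $X_0$ is a retract of $C$ and is injective. ∎

## 5. Arbitrary profinite G-spaces

For a diagram $Z$ on a poset $I$, we use the Bousfield–Kan homotopy limit [BK, Chapter XI]. It is the space of natural maps from the nerves of the posets $I_{\le i}$ to the spaces $Z(i)$. Explicitly, an $m$-simplex is a compatible family of maps

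$$\phi_\sigma\colon\Delta^m\times\Delta^p\to Z(i_p),\qquad\sigma=(i_0\le\dots\le i_p).$$

With the product topology, these families form a profinite set.

A map $f\colon X\to X'$ induces $f^{-1}\colon\mathcal R(X')\to\mathcal R(X)$ and maps $X/f^{-1}R\to X'/R$. Define the $\sigma$-coordinate of $f_*\phi$ to be the image of $\phi_{f^{-1}\sigma}$. This makes $T^h$ a functor, and the canonical map $T\to T^h$ is natural.

**Proof of (c).** Each $T(X/R)$ is fibrant by the finite case of (d). In a simplicial model category, the homotopy limit of a diagram of fibrant objects is fibrant [H, Theorem 18.5.2]. ∎

**Proof of (a).** The map $X\to TX$ is the cofiltered limit of the maps $X/R\to T(X/R)$. By Proposition 1 it is an injective weak equivalence.

If a poset $I$ has a least element, the nerves of the $I_{\le i}$ contract onto it, naturally in $i$. Then $\lim_IZ\to\operatorname{holim}_IZ$ is a split injection and a simplicial homotopy equivalence. In particular, this holds for

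$$T(X/R)\longrightarrow\operatorname*{holim}_{R'\supseteq R}T(X/R').$$

Every finite chain in $\mathcal R(X)$ lies above some $R$. So the limit of these maps over $R$ is $TX\to T^hX$, which is therefore an injective weak equivalence.

The actions of $G$ and the equivariance of the maps come from functoriality. For continuity, let $R$ be $n$-bounded. By compactness of $X_n$, there is an open normal subgroup $U\subset G$ with $ux\,R\,x$ for all $u\in U$ and $x\in X_n$. By boundedness this holds in every degree. So $U$ fixes every $R'\supseteq R$ and acts trivially on $X/R'$.

For a chain $\sigma$ starting at $R$, the coordinate $(g\phi)_\sigma$ thus depends on $g$ only through the coset $Ug$. It is also continuous in $\phi$. Hence the action on $T^hX$ is continuous, and so is the action on its subspace $TX$. ∎

**Proof of (b).** For degreewise finite $Y$, put $F_kY=\operatorname{cosk}_k\overline W\Gamma^kY$. This is a degreewise finite, $k$-coskeletal Kan complex, natural in $Y$, and $TY=\lim_kF_kY$. The homotopy groups of such a complex vanish in degrees $\ge k$. The class of such complexes is closed under homotopy limits over finite posets.

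The proof of (a) shows that the $G$-orbits in $\mathcal R(X)$ are finite. So every relation contains a $G$-invariant one, and every finite set of relations lies in a finite $G$-stable set. Hence

$$TX=\lim_{k,\ R\text{ invariant}}F_k(X/R),\qquad T^hX=\lim_{k,\,J}\ \operatorname*{holim}_{R\in J}F_k(X/R),$$

where $J$ runs over the finite $G$-stable subsets of $\mathcal R(X)$. On each term $G$ acts through a finite continuous quotient, so each term is a finite $G$-space. ∎

## 6. The counterexamples

**Proof of (e).** Let $S=\mathbb N\cup\{\infty\}$ be a convergent sequence, regarded as a constant profinite space. Attach one edge at its limit point:

$$X=(S\times\{0\})\cup(\{\infty\}\times\Delta^1)\ \subset\ B=S\times\Delta^1.$$

Both spaces deformation retract simplicially onto $S\times\{0\}$, so $X\subset B$ is a trivial cofibration. If $TX$ were fibrant, $\eta$ would extend to a map $r\colon B\to TX$. Since $(TX)_0=X_0$, this gives a continuous retraction $B_0\to X_0$.

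The projection $X\to S$ induces $TX\to TS=S$. The composite $B\to TX\to S$ is constant on each edge $\{s\}\times\Delta^1$, with value $s$. For $n\in\mathbb N$, the only vertex of $X$ over $n$ is $(n,0)$, so $r(n,1)=(n,0)$. By continuity, $r(\infty,1)=(\infty,0)$. But $r$ fixes the vertex $(\infty,1)$ of $X$, a contradiction.

For a connected example, take $X=\operatorname{cosk}_0(S')$, where $S'$ is the one-point compactification of an uncountable discrete set. A retraction of a cube $\{0,1\}^\kappa$ onto $S'$ would give uncountably many disjoint nonempty open subsets of the cube. This is impossible, since each has positive Haar measure. So $S'$ is not injective, and $TX$ is not fibrant by (d). ∎

The second argument also shows that $\operatorname{cosk}_0(S')$, the nerve of a profinite groupoid, is itself not fibrant. This locates the error in [Q3, Proposition 3.9], which asserts fibrancy of $\overline WH$ for every simplicial profinite groupoid $H$.

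## References

[AM] M. Artin and B. Mazur, *Etale Homotopy*, Lecture Notes in Math. 100, Springer, 1969.

[BHH] I. Barnea, Y. Harpaz and G. Horel, Pro-categories in homotopy theory, *Algebr. Geom. Topol.* 17 (2017), 567–643.

[BM] T. Blom and I. Moerdijk, Simplicial model structures on pro-categories, arXiv:2009.07539.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.

[GJ] P. G. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[H] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.

[K] D. M. Kan, A combinatorial definition of homotopy groups, *Ann. of Math.* 67 (1958), 282–312.

[M] F. Morel, Ensembles profinis simpliciaux et interprétation géométrique du foncteur T, *Bull. Soc. Math. France* 124 (1996), 347–373.

[Q1] G. Quick, Profinite homotopy theory, *Doc. Math.* 13 (2008), 585–612.

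[Q2] G. Quick, Continuous group actions on profinite spaces, *J. Pure Appl. Algebra* 215 (2011), 1024–1039.

[Q3] G. Quick, Some remarks on profinite completion of spaces, arXiv:1104.4659. Statements and numbering refer to the arXiv text.

[Qu] D. G. Quillen, An application of simplicial profinite groups, *Comment. Math. Helv.* 44 (1969), 45–60.

[R] D. L. Rector, Homotopy theory of rigid profinite spaces I, *Pacific J. Math.* 85 (1979), 413–445.

[RZ] L. Ribes and P. Zalesskii, *Profinite Groups*, Springer, 2000.

[Se] J.-P. Serre, *Cohomologie Galoisienne*, Lecture Notes in Math. 5, Springer, 1965.

[St] D. Stevenson, Décalage and Kan's simplicial loop group functor, *Theory Appl. Categ.* 26 (2012), 768–787.

[Wa] F. Waldhausen, On the construction of the Kan loop group, *Doc. Math.* 1 (1996), 121–126.

[Wh] G. W. Whitehead, *Elements of Homotopy Theory*, Graduate Texts in Math. 61, Springer, 1978.
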